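\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}
\newtheorem{assume}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\clD}{\overline{\mathcal{D}}}
\newcommand{\ua}{\underline{\alpha}}

\begin{document}

\title{A Short Proof of Lyapunov-like Conditions of Forward Invariance for Systems with Unstable Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the criterion of forward invariance and boundedness due to Gorban, Tyukin, Steur and Nijmeijer. A solution is followed inside a single open set, where all the needed estimates are available. This removes the analysis of possible exits through the different parts of the boundary, together with the interior condition on which that analysis relies. The version of the criterion for star-shaped boundaries follows in a few more lines. Read literally, the original statement is false in two borderline situations. We give a counterexample for each, prove the statement in all other situations, and prove corrected conclusions in these two.
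\end{abstract}

\section{Introduction}\label{sec:intro}

An equilibrium may attract a set of positive measure without being stable in the sense of Lyapunov \cite{Milnor}. Such an equilibrium does not have arbitrarily small forward invariant neighborhoods, and one looks instead for forward invariant sets having it on their boundary. Gorban, Tyukin, Steur and Nijmeijer showed that, for systems driven by a monotone scalar variable, these sets can be found from one algebraic inequality \cite[Lemma 1]{GTSN}. Our purpose is to simplify the proof of this result. We first fix the notation and describe the systems.

\subsection{Notation and basic notions}

We write $\|\cdot\|$ for the Euclidean norm and $\overline{S}$ for the closure of $S$. The class $\mathcal{K}_0$ consists of the continuous non-decreasing functions $\Real_{\geq0}\to\Real_{\geq0}$ vanishing at zero. Its strictly increasing members form $\mathcal{K}$, and the unbounded members of $\mathcal{K}$ form $\mathcal{K}_\infty$. A set is \emph{forward invariant} if every solution that starts in it, at any time $t_0$, exists and stays in it for all $t\geq t_0$.

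We use uniqueness of solutions, continuation of bounded solutions, continuous dependence on initial data and Gronwall's inequality \cite{Hartman}. We also use Barbalat's lemma: if a function on $[t_0,\infty)$ has a finite limit at infinity and a uniformly continuous derivative, then the derivative tends to zero (see \cite{FW}).

\subsection{Motivating Example}

A model case from \cite{GTSN} is
\begin{equation}\label{eq:toy}
\dot x=-x^2+\lambda,\qquad \dot\lambda=-\tfrac12|x|^3 .
\end{equation}
Every solution with $x(t_0)<0$, $\lambda(t_0)=0$ is unbounded, so the origin is unstable. Nevertheless, the region $x\geq0$, $\lambda\geq x^2/2$ is forward invariant, and $x(t)\to0$ in it (Section \ref{sec:toy}). The origin is a corner of this region.

\subsection{Class of Systems}

We consider
\begin{equation}\label{eq:sys}
\dot x=f(x,\lambda,t),\qquad \dot\lambda=g(x,\lambda,t),\qquad z=(x,\lambda)\in\Real^n\times\Real .
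\end{equation}
The functions $f,g$ are continuous and vanish at $z=0$. On every ball they are Lipschitz in $z$, with a constant independent of $t$.

Call a set $\omega\subset\Real^n$ \emph{admissible for $[0,m]$} if, for every constant $\mu\in[0,m]$, the solutions of the frozen system $\dot x=f(x,\mu,t)$ that start in $\omega$ stay in $\omega$ as long as they exist. The sets denoted by $\underline{\omega}(m)$ in \cite{GTSN} are admissible, and so is $\Real^n$. The following fact is sketched in \cite[Remark 1]{GTSN}, where the closure is omitted.

\begin{prop}\label{prop:omega}
Let $\omega$ be admissible for $[0,m]$. If a solution of (\ref{eq:sys}) has $x(t_0)\in\omega$ and $\lambda(t)\in[0,m]$ on $[t_0,t_1]$, then $x(t_1)\in\overline{\omega}$.
\end{prop}

{\it Proof.} Take a step function $\mu:[t_0,t_1]\to[0,m]$ with $|\mu-\lambda|\leq\varepsilon$, and solve $\dot y=f(y,\mu(t),t)$, $y(t_0)=x(t_0)$. On each step this is a frozen system, so $y$ stays in $\omega$. As long as $\|y-x\|\leq1$, Gronwall's inequality gives $\|y(t)-x(t)\|\leq\varepsilon e^{L(t-t_0)}$ with $L$ independent of $\varepsilon$. Hence, for small $\varepsilon$, the solution $y$ exists on $[t_0,t_1]$, and $y(t_1)\to x(t_1)$ as $\varepsilon\to0$. $\square$

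\subsection{Earlier work and the idea of the proof}

Systems of this type were treated by small-gain methods in \cite{TSNL}. The criterion of \cite{GTSN} needs no input-output gains. It is restated and applied in \cite{GTN}, and the proof in \cite{GTSN} is the only one we know. It is related to Nagumo's theorem \cite{Nagumo} and to later results on barrier functions \cite{KAC,MS}. The barrier results require regularity of the function defining the set, or an inequality outside the whole boundary, and the hypotheses of \cite{GTSN} provide neither.

The invariant set is described by inequalities $\psi(V(x))\leq\lambda\leq\psi(a)$. The proof in \cite{GTSN} first determines how a solution could leave the domain where the estimates on $f$ and $g$ hold. It then excludes, in turn, an exit through the graph $\lambda=\psi(V(x))$, the top $\lambda=\psi(a)$, and the origin. To follow a solution past the boundary, it assumes that the set, apart from the origin, is interior to the domain of the estimates.

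We follow the solution only while it is in the open set
\[
U=\{(x,\lambda)\ |\ V(x)<a,\ 0<\lambda<\psi(a)\}.
\]
There the estimates hold, and they confine the solution to a compact set. Every non-zero point of this compact set is again in $U$, so the solution never leaves $U$. Initial points with $\lambda=\psi(a)$ are obtained by a limit.

The differential inequality for $\psi(V(x))-\lambda$ and the use of Barbalat's lemma are taken from \cite{GTSN}. The continuity method is classical (see \cite[Section 1.3]{Tao}), as is passing to a closure by continuous dependence (see, e.g., \cite{AS}). Our contribution is the shorter argument that results from working in $U$, the weaker hypothesis, and the two corrections.

Section \ref{sec:formulation} lists the assumptions, and Section \ref{sec:results} contains the results and their proofs. Section \ref{sec:examples} treats (\ref{eq:toy}) and gives the counterexamples. Section \ref{sec:conclusions} concludes.

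\section{Problem Formulation}\label{sec:formulation}

Fix an open set $\D\subset\Real^n$ with $0\in\clD$ and an interval $\Lambda=[c_1,c_2]$ with $c_1\leq0<c_2$. The two assumptions below are those of \cite{GTSN}.

\begin{assume}\label{as:1}
A continuous function $V:\Real^n\to\Real$, differentiable away from the origin, satisfies
\[
\ua(\|x\|)\leq V(x)\leq\bar\alpha(\|x\|),\qquad
\frac{\partial V}{\partial x}f(x,\lambda,t)\leq\alpha(V(x))+\beta(V(x))\varphi(|\lambda|)
\]
for $x\in\clD\setminus\{0\}$, $\lambda\in\Lambda$, $t\in\Real$. Here $\ua,\bar\alpha\in\mathcal{K}_\infty$, $\varphi\in\mathcal{K}_0$, and $\alpha,\beta$ are continuous on $\Real_{\geq0}$ with $\alpha(0)=0$, $\beta\geq0$.
\end{assume}

\begin{assume}\label{as:2}
For some $\delta,\xi\in\mathcal{K}_0$ and all $x\in\clD$, $\lambda\in\Lambda$, $t\in\Real$,
\[
-\xi(|\lambda|)-\delta(\|x\|)\leq g(x,\lambda,t)\leq0 .
\]
\end{assume}

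By continuity, $V(0)=0$. Given $\psi\in\mathcal{K}$, put
\[
A(v)=\alpha(v)+\beta(v)\varphi(\psi(v)),\qquad
B(v)=\delta(\ua^{-1}(v))+\xi(\psi(v)).
\]
Since $\beta\geq0$ and $\varphi,\delta,\xi$ are non-decreasing, along any solution we have
\begin{equation}\label{eq:est}
\dot V\leq A(V),\quad -\dot\lambda\leq B(V)
\qquad\text{whenever } z\in\clD\times\Lambda,\ \ 0<\lambda\leq\psi(V).
\end{equation}
(At such points $V>0$, so $x\neq0$ and $\dot V$ exists.)

Given also $a>0$ and $\omega\subset\Real^n$, the question is whether solutions stay in
\[
\Omega_a=\{(x,\lambda)\ |\ x\in\omega,\ 0\leq V(x)\leq a,\ \psi(V(x))\leq\lambda\leq\psi(a)\}.
\]
A point $(x,\psi(a))\in\Omega_a$ is called \emph{exceptional} if $B(a)=0$, $V(x)=a$, and $x$ is a local minimum point of the restriction of $V$ to $\omega$. The case $B(a)=0$ is degenerate: by Assumption \ref{as:2}, $g$ then vanishes identically on $\Omega_a\cap(\clD\times\Lambda)$.

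\section{Main Results}\label{sec:results}

We begin with the main criterion, in which $\psi$ is differentiable. We then indicate the one change needed for star-shaped boundaries.

\subsection{Forward Invariance}

\begin{lem}[Boundedness, differentiable boundary]\label{lem:1}
Let (\ref{eq:sys}) satisfy Assumptions \ref{as:1} and \ref{as:2}. Let $\psi\in\mathcal{K}$, $a>0$ and $\omega$ be such that
\begin{itemize}
\item[(C1)] $\psi$ is differentiable on $(0,\infty)$, and $\psi'(v)A(v)+B(v)\leq0$ for $v\in(0,a]$;
\item[(C2)] $\omega$ is admissible for $[0,\psi(a)]$, and either $\omega\subset\clD$, or $\D$ contains the ball $\|x\|\leq\ua^{-1}(a)$;
\item[(C3)] $\Omega_a\subset\clD\times\Lambda$.
\end{itemize}
Then the solution starting at time $t_0$ from a non-exceptional point $(x_0,\lambda_0)\in\Omega_a$ has the following properties.
\begin{itemize}
\item[(a)] It exists for all $t\geq t_0$, is bounded, and satisfies
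\[
x(t)\in\overline\omega\cap\clD,\qquad \psi(V(x(t)))\leq\lambda(t)\leq\lambda_0 .
\]
In particular, it stays in $\Omega_a$ if $\omega$ is closed.
\item[(b)] $\lambda(t)$ converges to some $\lambda'\in[0,\psi(a)]$ as $t\to\infty$.
\item[(c)] If $g(x,\lambda,\cdot)$ is uniformly continuous for each $(x,\lambda)$, then $g(x(t),\lambda',t)\to0$.
\end{itemize}
\end{lem}

Let us compare this with \cite[Lemma 1]{GTSN}. Conditions C1 and C2 are implied by their counterparts there. Condition C3 is weaker than the original one, which places $\Omega_a\setminus\{0\}$ in the \emph{interior} of $\clD\times\Lambda$. If $\omega$ is closed and there are no exceptional points (for instance, if $B(a)>0$), we obtain the original conclusions in full: $\Omega_a$ is forward invariant, and (b), (c) hold for all solutions in it. The original statement mentions neither closedness nor exceptional points. Sections \ref{sec:exc} and \ref{sec:closed} show that it becomes false if either qualification is dropped.

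\medskip
{\it Proof of Lemma \ref{lem:1}.} Since $(x_0,\psi(a))\in\Omega_a$, condition C3 gives $[0,\psi(a)]\subset\Lambda$. Put
\[
K=\{(x,\lambda)\ |\ x\in\overline\omega\cap\clD,\ \psi(V(x))\leq\lambda\leq\lambda_0\}.
\]
On $K$ we have $\ua(\|x\|)\leq V(x)\leq a$. So $K$ is compact, and $\lambda>0$ at all its non-zero points. Statement (a) says that the solution stays in $K$. We may assume that $z_0=(x_0,\lambda_0)\neq0$.

\smallskip
{\it Part 1: statement (a) for $\lambda_0<\psi(a)$.} In this case
\begin{equation}\label{eq:KU}
z_0\in K\setminus\{0\}\subset U=\{(x,\lambda)\ |\ V(x)<a,\ 0<\lambda<\psi(a)\}.
\end{equation}
Let $[t_0,T)$ be the largest interval on which the solution exists and lies in the open set $U$.

On this interval $x(t)\in\overline\omega$, by Proposition \ref{prop:omega}. Also $x(t)\in\clD$, by C2: either $\overline\omega\subset\clD$, or $x(t)$ starts inside the ball and cannot reach its boundary, where $V\geq a$. Hence $\dot\lambda\leq0$. Moreover, whenever $p=\psi(V)-\lambda$ is positive, (\ref{eq:est}) and C1 give
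\begin{equation}\label{eq:p}
\dot p=\psi'(V)\dot V-\dot\lambda\leq\psi'(V)A(V)+B(V)\leq0 .
\end{equation}
As $p(t_0)\leq0$, it follows that $p\leq0$ on $[t_0,T)$. (Otherwise apply the mean value theorem between a time when $p>0$ and the last preceding zero of $p$.) Thus $z(t)\in K$ on $[t_0,T)$.

If $T$ were finite, the solution would extend past $T$, with $z(T)\in K$. By uniqueness $z(T)\neq0$, so $z(T)\in U$ by (\ref{eq:KU}). This contradicts the choice of $T$. Hence $T=\infty$.

\smallskip
{\it Part 2: statement (a) for $\lambda_0=\psi(a)$.} There are points $x_j\in\omega$ with $x_j\to x_0$ and $0\leq V(x_j)<a$. If $V(x_0)<a$, take $x_j=x_0$. If $V(x_0)=a$ and $B(a)=0$, they exist because $z_0$ is not exceptional. If $V(x_0)=a$ and $B(a)>0$, then $A(a)<0$ by C1, and we take them on the frozen solution through $x_0$ with $\mu=\psi(a)$, for which $\dot V(t_0)\leq A(a)<0$.

Choose $\lambda_j\in[\psi(V(x_j)),\psi(a))$ with $\lambda_j\to\psi(a)$. By Part 1, the solutions starting at $(x_j,\lambda_j)$ stay in $K$. By continuous dependence, so does the solution starting at $z_0$, as long as it exists. Since $K$ is compact, it exists for all $t\geq t_0$.

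\smallskip
{\it Part 3: statements (b) and (c).} In $K$ we have $\lambda\geq0$ and $\dot\lambda\leq0$, which gives (b). Let $L$ be a Lipschitz constant of $(f,g)$ on a closed ball $Q\supset K$ centered at $0$. Then $\|\dot z\|\leq L\|z\|$ is bounded, so $z(\cdot)$ is Lipschitz. If $\{w_i\}$ is a finite $\varepsilon$-net in $Q$, then
\[
|g(w,t)-g(w,s)|\leq2L\varepsilon+\max_i|g(w_i,t)-g(w_i,s)|\qquad(w\in Q).
\]
Under the hypothesis of (c), $g$ is therefore uniformly continuous on $Q\times\Real$, and $\dot\lambda(t)=g(z(t),t)$ is uniformly continuous. By Barbalat's lemma,
\[
|g(x(t),\lambda',t)|\leq|\dot\lambda(t)|+L|\lambda(t)-\lambda'|\to0.\qquad\square
\]

\subsection{Star-shaped boundaries}

The epigraph of $\psi$ over $[0,a]$ is star-shaped with respect to the origin exactly when $\psi(v)/v$ is non-decreasing on $(0,a]$. The next statement thus gives \cite[Lemma 2]{GTSN}, with the same two qualifications.

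\begin{lem}[Boundedness, star-shaped boundary]\label{lem:2}
Lemma \ref{lem:1} remains true if C1 is replaced with
\begin{itemize}
\item[(C4)] on $(0,a]$ the ratio $\psi(v)/v$ is non-decreasing, and $\psi(v)A(v)+vB(v)\leq0$.
\end{itemize}
\end{lem}

{\it Proof of Lemma \ref{lem:2}.} Condition C1 was used twice. In Part 2 it gave $A(a)<0$ when $B(a)>0$, and C4 gives this too. In Part 1 it gave $p\leq0$ on $[t_0,T)$.

Suppose that $p(t_2)>0$ for some $t_2<T$, and let $t_1$ be the last preceding zero of $p$. On $[t_1,t_2]$ the estimates (\ref{eq:est}) hold, and $A(V)\leq0$ by C4. So $V$ does not increase there, and $\psi(V)/V\leq c$, where $c$ is the value of this ratio at $t_1$. Consequently,
\[
\frac{d}{dt}(cV-\lambda)\leq cA(V)+B(V)\leq\frac{\psi(V)}{V}A(V)+B(V)\leq0 .
\]
Since $cV-\lambda$ vanishes at $t_1$, we get $\lambda\geq cV\geq\psi(V)$ at $t_2$, a contradiction. $\square$

\section{Examples}\label{sec:examples}

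The first example uses the weaker form of C3. The other two satisfy all the hypotheses of \cite[Lemma 1]{GTSN}, including the standing ones that $g$ has constant sign and that $x=0$ is attracting for the system frozen at $\lambda=0$. None of the examples is needed for the proofs above.

\subsection{A forward invariant set for (\ref{eq:toy})}\label{sec:toy}

Take $\D=(0,\infty)$, $\omega=[0,\infty)$, $V=x^2$, $\psi(v)=v/2$, any $a>0$, and $\Lambda=[0,a/2]$. The assumptions hold with
\[
\ua(s)=\bar\alpha(s)=s^2,\quad \alpha(v)=-2v^{3/2},\quad \beta(v)=2\sqrt v,\quad \varphi(s)=s,\quad \delta(s)=\tfrac12s^3,
\]
and $\xi=0$. Then $A(v)=-v^{3/2}$ and $B(v)=\frac12v^{3/2}$, so $\psi'A+B=0$ and $B(a)>0$. As $a$ is arbitrary, Lemma \ref{lem:1} shows that the region $x\geq0$, $\lambda\geq x^2/2$ is forward invariant and that $x(t)\to0$ in it. The points $(0,\lambda)\in\Omega_a$ lie on the boundary of $\clD\times\Lambda$, so the original interior condition does not hold for this choice of $\D$ and $\omega$.

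\subsection{Escape from an exceptional point}\label{sec:exc}

Let
\[
\dot x=f(x)=\frac{x(x-2)}{1+x^2},\qquad\dot\lambda=0,\qquad V(x)=3x^4-20x^3+36x^2 .
\]
Then $\frac83x^2\leq V(x)\leq3x^4+20|x|^3+36x^2$ and $V'(x)=12x(x-2)(x-3)$. The function $V$ has a local minimum $V(3)=27$ and maps $[3,\infty)$ homeomorphically onto $[27,\infty)$. The derivative
\[
V'(x)f(x)=\frac{12x^2(x-2)^2(x-3)}{1+x^2}
\]
is non-positive for $x\leq3$ and non-negative for $x\geq3$. Define $\alpha=0$ on $[0,27]$ and $\alpha(V(x))=V'(x)f(x)$ for $x\geq3$. This function is continuous and non-negative, and both assumptions hold with $\beta=\varphi=\delta=\xi=0$.

Take $\D=\omega=\Real$, $\Lambda=[-28,28]$, $\psi(v)=v$ and $a=27$. Then $A=B=0$ on $(0,a]$, so C1 and C4 hold. So do C2 and the original form of C3. The point $(3,27)$ belongs to $\Omega_a$. However, $f\geq3/10$ on $[3,\infty)$, so the solution through this point leaves $\Omega_a$ at once and is unbounded.

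\begin{rmk}\normalfont
The proof in \cite{GTSN} applies C1 just outside $\Omega_a$. For a solution leaving through the edge $V=a$, $\lambda=\psi(a)$, this may require C1 at values $V>a$, where it is not assumed. Similar failures of barrier conditions at points with vanishing gradient are described in \cite[Examples 1 and 4]{KAC}.
\end{rmk}

\subsection{Escape from an admissible set that is not closed}\label{sec:closed}

Let
\[
\dot x_1=-2x_1+\lambda,\qquad \dot x_2=-2x_2+(\lambda-x_1)^2,\qquad \dot\lambda=-|\lambda|,
\]
with $\D=\Real^2$, $\Lambda=[-1,1]$ and $V=\|x\|$. Since $\dot V\leq-2V+|\lambda|+(|\lambda|+V)^2$, the assumptions hold with
\[
\alpha(v)=-2v+2v^2,\quad \beta=1,\quad \varphi(s)=s+2s^2,\quad \delta=0,\quad \xi(s)=\ua(s)=\bar\alpha(s)=s .
\]
For $\psi(v)=v/2$ we find $\psi'A+B=v(5v-1)/4$. So C1 holds with $a=1/5$, and $B(a)>0$.

The set $\omega=\{x\ |\ x_2>0\}\cup\{(1/10,0)\}$ is admissible for $[0,1/10]$. Indeed, $x_2>0$ is preserved because $\dot x_2\geq-2x_2$. Along a frozen solution from $(1/10,0)$ the coordinate $x_1$ strictly decreases, so $(\mu-x_1)^2$ vanishes at most once and $x_2>0$ for $t>t_0$. Thus C2 holds, as does the original form of C3. But
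\[
x_1(t)=\lambda(t)=\tfrac1{10}e^{-(t-t_0)},\qquad x_2(t)=0
\]
is a solution that starts in $\Omega_a$ and has $x(t)\notin\omega$ for all $t>t_0$. Hence $\overline\omega$ cannot be replaced with $\omega$ in statement (a).

\section{Conclusions}\label{sec:conclusions}

The boundedness criterion of \cite{GTSN} reduces to the inequality (\ref{eq:p}) and the inclusion (\ref{eq:KU}), followed by a passage to the limit. The same argument covers star-shaped boundaries and needs no interior condition. It also shows where the original statement needs care: the admissible set must be replaced with its closure, and certain edge points must be excluded when $g$ vanishes on $\Omega_a$. We do not claim that a solution escapes from every exceptional point. The complementary results on escaping solutions \cite[Lemmas 3 and 4]{GTSN} are not considered here.

\end{document}
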